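\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\GC}{\Gamma_{\rm C}}
\newcommand{\gC}{\gamma_{\rm C}}
\newcommand{\gD}{\gamma_{\rm D}}
\newcommand{\J}[1]{[\![#1]\!]}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathsf m}
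\newcommand{\fc}{\mathsf c}
\newcommand{\fd}{\mathsf d}
\newcommand{\fj}{\mathsf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Adhesive contact in Kirchhoff--Love plates with general viscosity: energy balance, non-interpenetration, and a sharp damping threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vanishing-thickness limit of two Kelvin--Voigt bodies with inertia, glued along a vertical interface by an adhesive that degrades rate-independently. We prove convergence to Semistable Energetic solutions of a plate model for arbitrary anisotropy and any limiting viscosity, with or without inertia and perimeter regularization. This extends both convergence theorems of Bonfanti, Davoli and Rossi.

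If the limiting viscosity is positive definite, we obtain strong convergence and the energy-dissipation balance. Both persist when the contact penalty blows up, so that the plate obeys the exact non-interpenetration constraint.

If the viscosity degenerates and inertia survives, a finite penalty law passes to the limit provided the rescaled viscosity is much larger than the squared thickness. This threshold is sharp: at or below it, fast in-plane waves can exert a contact pressure across an interface that is open in the limit.
\end{abstract}

\section{Introduction}

A two-dimensional model for the debonding of two thin plates has to describe stretching, bending, contact and loss of adhesion at once. For purely rate-independent evolutions, such models were derived from three-dimensional elasticity by \textsc{Freddi, Paroni, Roub\'\i\v{c}ek} and \textsc{Zanini} \cite{FPRZ}. \textsc{Bonfanti, Davoli} and \textsc{Rossi} \cite{BDR} added viscosity and inertia. To our knowledge their two convergence theorems are the most general ones available for this problem, and they are our starting point.

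Related questions have been studied separately. In the absence of an interface, \textsc{Licht} \cite{Licht} showed that thin Kelvin--Voigt plates develop a memory term. Vanishing-viscosity limits for delamination at fixed thickness are treated in \cite{Roub13,Scala}, and dynamic adhesive contact with a unilateral constraint in \cite{SS}. The non-interpenetration condition for cracked Kirchhoff--Love plates is classical, see \cite{KK}.

\subsection*{The model}
Away from the interface $\GC$, the displacement solves
\[
\varrho\ddot u-\operatorname{div}\big(\bD e(\dot u)+\bC e(u)\big)=f .
\]
The traction transmitted through $\GC$ is $\kappa z\J u-\nu(\J u\cdot n)^-n$, where $\J u$ is the jump of $u$ and $s^-=\max\{-s,0\}$. The second term penalizes interpenetration, and $\nu=\infty$ stands for the constraint $\J u\cdot n\ge0$. The fraction $z\in[0,1]$ of intact bonds can only decrease. Its evolution is rate-independent and may be regularized by a perimeter term with weight $b\geq0$. We use the Semistable Energetic (SE) solutions of \cite{Roub09,RT17b}, which combine the momentum balance with a semistability condition and an energy-dissipation inequality.

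\subsection*{Our results}
Let $\eps_k\to0$ be the thickness. We adopt the space and time rescaling of \cite{BDR}. Let $\bD_k$ be the rescaled viscosity, which is $\eps_k$ times the physical one, and let $\bD$ be its limit. The two theorems of \cite{BDR} cover the following cases.
\begin{itemize}
\item[-] Theorem 1 there has $\bD=0$. It requires that inertia be absent already in three dimensions, that $b>0$, and that the contact penalty vanish in the limit.
\item[-] Theorem 2 there has $\bD$ positive definite, $\varrho>0$ and $\nu<\infty$. It requires $\bC_{i3\alpha\beta}=\bD_{i3\alpha\beta}=0$ for $\alpha,\beta\le2$, which excludes every isotropic material with nonzero Poisson ratio. It gives weak convergence and an energy inequality; the energy balance is left open.
\end{itemize}

\textbf{Theorem \ref{T1}} treats every positive semidefinite $\bD$, all $\varrho\ge0$ and $b\ge0$, and arbitrary anisotropy. The momentum balance, semistability and the energy inequality always pass to the limit. So does the contact law for every finite $\nu$, if the part of the inertia that disappears is small compared with the least eigenvalue $\delta_k$ of $\bD_k$. For $\varrho>0$ this means $\delta_k\gg\eps_k^2$. In particular, a fixed material with inertia and a fixed penalty is covered.

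\textbf{Theorem \ref{T2}} shows that for positive definite $\bD$ the convergence is strong and the energy-dissipation \emph{balance} holds at every time. This includes $\nu=\infty$, that is, a dynamic plate with exact unilateral contact. The reason is that the in-plane motion has no inertia in the limit. The in-plane equation therefore controls the contact pressure, and a nonnegative pressure controls its own bending moment. Hence the reaction can be tested with the velocity.

\textbf{Theorem \ref{T3}} shows that the condition $\delta_k\gg\eps_k^2$ cannot be weakened.

For $\nu=\infty$ one case remains open: when $\varrho>0$ and $\bD$ is singular, we obtain the constraint and the sign of the reaction, but not the complementarity condition.

\subsection*{Plan of the paper}
Section \ref{s2} introduces the rescaled system, and Section \ref{s3} contains the plate model and the statements. Section \ref{s4} collects preliminary estimates. The three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

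\section{Semistable Energetic solutions for the rescaled 3D system}\label{s2}

\paragraph{Setup.}
Let $\omega_\pm\subset\R^2$ be disjoint bounded Lipschitz domains whose common boundary $\gC$ is a simple arc of positive length. The Dirichlet boundary $\gD$ is the union of nonempty relatively open subsets of $\partial\omega_+$ and of $\partial\omega_-$, and has positive distance from $\gC$. With $I=(-\frac12,\frac12)$ we set
\[
\omega=\omega_+\cup\omega_-,\qquad \Omega=\omega\times I,\qquad \GC=\gC\times I,
\]
\[
V=\{v\in H^1(\Omega;\R^3): v=0\text{ on }\gD\times I\}.
\]
The jump $\J v=v_+-v_-$ defines a compact operator from $V$ to $L^2(\GC;\R^3)$. The unit normal $n$ to $\GC$ is horizontal, and we let it point into $\omega_+\times I$; the orientation is immaterial.

We identify $\GC$ with an open rectangle by arclength. If $z$ is the characteristic function of a subset of $\GC$, then $P(z)$ is the relative perimeter of that set. Otherwise $P(z)=\infty$, and we agree that $0\cdot\infty=0$.

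Let $\Sym$ be the space of symmetric $3\times3$ matrices. Greek indices take the values $1,2$. For $\eps_k\in(0,1]$ with $\eps_k\to0$, the rescaled strain is
\[
e^k_{\alpha\beta}(v)=e_{\alpha\beta}(v),\qquad e^k_{\alpha3}(v)=\eps_k^{-1}e_{\alpha3}(v),\qquad e^k_{33}(v)=\eps_k^{-2}e_{33}(v).
\]
We treat displacement and strain as one variable, $U=(u,E)$ or $\Phi=(\varphi,\Psi)$, in the Hilbert space $\Y=V\times L^2(\Omega;\Sym)$ with norm $\|\cdot\|$. We write $\J U=\J u$ and introduce
\begin{align*}
\X_k&=\{(\varphi,e^k(\varphi)):\varphi\in V\},\\
\X&=\{(\varphi,\Psi)\in\Y:\ e_{i3}(\varphi)=0\ (i=1,2,3),\ \Psi_{\alpha\beta}=e_{\alpha\beta}(\varphi)\},\\
\K&=\{\Phi\in\Y:\ \J\Phi\cdot n\ge0\text{ a.e.\ on }\GC\}.
\end{align*}
By Korn's inequality, $\|\Phi\|\le C\|\Psi\|_{L^2}$ on $\X$ and on $\X_k$, with $C$ independent of $k$. The displacements occurring in $\X$ are the Kirchhoff--Love ones \cite{Ciarlet}:
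\begin{equation}\label{KL}
\varphi=(\bar\varphi-x_3\nabla\varphi_3,\varphi_3),\qquad \bar\varphi\in H^1(\omega;\R^2),\quad\varphi_3\in H^2(\omega),
\end{equation}
where $\bar\varphi$, $\varphi_3$ and $\nabla\varphi_3$ vanish on $\gD$.

\paragraph{Energetics.}
Let $\bC$ and $\bD_k$ be symmetric positive definite linear maps on $\Sym$. Let $\kappa,a_0^k,a_1^k>0$ and $\varrho_k,\nu_k,b_k\in[0,\infty)$. We define the bilinear forms
\begin{align*}
\fc(U,\Phi)&=\int_\Omega\bC E:\Psi, & \fm_k(u,\varphi)&=\varrho_k\int_\Omega\big(\eps_k^2u_1\varphi_1+\eps_k^2u_2\varphi_2+u_3\varphi_3\big),\\
\fd_k(U,\Phi)&=\int_\Omega\bD_kE:\Psi, & \fj(z;U,\Phi)&=\kappa\int_{\GC}z\,\J U\cdot\J\Phi .
\end{align*}
We abbreviate $\fc(U)=\fc(U,U)$, and likewise for the other forms. For finite $\nu$ let $H_\nu(U)=\frac\nu2\int_{\GC}|(\J U\cdot n)^-|^2$, and let $H_\infty$ be the indicator function of $\K$. The adhesive energy and the stored energy are
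\begin{align*}
\cS_k(U,z)&=\tfrac12\fj(z;U)-a_0^k\int_{\GC}z+b_kP(z),\\
\cE_k(U,z)&=\tfrac12\fc(U)+H_{\nu_k}(U)+\cS_k(U,z).
\end{align*}
The loads are functions $F_k\in L^2(0,T;\Y^*)$, where $T>0$ is arbitrary. Thus $\la F_k,\Phi\ra=\la f_k,\varphi\ra+\int_\Omega G_k:\Psi$ for some $f_k$ and $G_k$.

\begin{definition}\label{def3D}
Let $U_k=(u_k,E_k)\in H^1(0,T;\X_k)$ satisfy $\varrho_k\dot u_k\in H^1(0,T;V^*)$, so that $\varrho_k\dot u_k$ is continuous in $L^2(\Omega;\R^3)$. Let $z_k:[0,T]\to L^\infty(\GC;[0,1])$ be nonincreasing. We call $(U_k,z_k)$ an \emph{SE solution} with data $(U_k^0,v_k^0,z_k^0)$ if $U_k(0)=U_k^0$, $\varrho_k\dot u_k(0)=\varrho_kv_k^0$, $z_k(0)=z_k^0$, and the following conditions hold.
\begin{itemize}
\item[-] With $\Lambda_k=H'_{\nu_k}(U_k)$, for all $\Phi\in\X_k$ and a.e.\ in $(0,T)$,
\begin{equation}\label{mom3}
\tfrac{\rm d}{{\rm d}t}\fm_k(\dot u_k,\varphi)+\fd_k(\dot U_k,\Phi)+\fc(U_k,\Phi)+\fj(z_k;U_k,\Phi)+\la\Lambda_k,\Phi\ra=\la F_k,\Phi\ra .
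\end{equation}
\item[-] For all $t\in[0,T]$ and all $0\le\tilde z\le z_k(t)$,
\begin{equation}\label{semi3}
\cS_k(U_k(t),z_k(t))\le\cS_k(U_k(t),\tilde z)+a_1^k\int_{\GC}(z_k(t)-\tilde z).
\end{equation}
\item[-] For all $t\in[0,T]$,
\begin{multline}\label{en3}
\tfrac12\fm_k(\dot u_k(t))+\cE_k(U_k(t),z_k(t))+\int_0^t\fd_k(\dot U_k)+a_1^k\int_{\GC}(z_k^0-z_k(t))\\
\le\tfrac12\fm_k(v_k^0)+\cE_k(U_k^0,z_k^0)+\int_0^t\la F_k,\dot U_k\ra .
\end{multline}
\end{itemize}
The solution is \emph{Balanced} if \eqref{en3} is an equality.
\end{definition}

\begin{remark}\label{rmkload}
This is the rescaled system of \cite[Sec.~3.1]{BDR}, with the Yosida parameter absorbed in $\nu_k$ and the work of the loads integrated by parts. A rescaled body force $g_k$ and a Dirichlet datum $w_k$ correspond to
\[
f_k=g_k-\varrho_k(\eps_k^2\ddot w_{k,1},\eps_k^2\ddot w_{k,2},\ddot w_{k,3}),\qquad G_k=-\bC e^k(w_k)-\bD_ke^k(\dot w_k).
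\]
For regular loads and semistable initial data, Balanced SE solutions exist by \cite{RT17a}; see \cite[Sec.~2.1]{BDR}. Our proofs do not use this fact.
\end{remark}

\section{Our dimension reduction results}\label{s3}

\begin{hyp}[Material parameters]\label{HA}
We have $\bD_k\to\bD$, $\varrho_k\to\varrho\in[0,\infty)$, $\nu_k\to\nu\in[0,\infty]$, $b_k\to b\in[0,\infty)$, and $a_i^k\to a_i\in(0,\infty)$ for $i=0,1$.
\end{hyp}

We define $\fd$, $\cS$ and $\cE$ as above, with the limiting parameters, and we set $\fm(u,\varphi)=\varrho\int_\Omega u_3\varphi_3$. We write $\bD>0$ if $\bD$ is positive definite.

\begin{hyp}[External forces]\label{HB}
Either $F_k\to F$ in $W^{1,1}(0,T;\Y^*)$, or $\bD>0$ and $F_k\to F$ in $L^2(0,T;\Y^*)$.
\end{hyp}

\begin{hyp}[Initial data]\label{HC}
We have $U_k^0\to U^0=(u^0,E^0)$ in $\Y$, $z_k^0\wsto z^0$ in $L^\infty(\GC)$, and $\cE_k(U_k^0,z_k^0)\to\cE(U^0,z^0)<\infty$. Moreover, $\fm_k(v_k^0-v^0)\to0$ for some $v^0=(0,0,v_3^0)$ with $v_3^0\in L^2(\omega)$.
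\end{hyp}

The unknowns of the plate model are $U=(u,E)$, a nonincreasing function $z:[0,T]\to L^\infty(\GC;[0,1])$ with $z(0)=z^0$, and the contact reaction $\Lambda$. We require
\begin{equation}\label{reg}
\begin{gathered}
U\in L^\infty(0,T;\X),\qquad\Lambda\in L^2(0,T;\X^*),\\
\bD^{1/2}E\in H^1(0,T;L^2(\Omega;\Sym)),\qquad\varrho u_3\in W^{1,\infty}(0,T;L^2(\omega)),
\end{gathered}
\end{equation}
where the last two functions have initial values $\bD^{1/2}E^0$ and $\varrho u_3^0$. This gives a meaning to $\fd(\dot U,\Phi)=\int_\Omega\partial_t(\bD^{1/2}E):\bD^{1/2}\Psi$, to $\fd(\dot U)$ and to $\fm(\dot u,\varphi)$.

If $\bD>0$, then $U\in H^1(0,T;\X)$ and the work of the loads is $\cW(t)=\int_0^t\la F,\dot U\ra$. Otherwise we put $\cW(t)=\la F(t),U(t)\ra-\la F(0),U^0\ra-\int_0^t\la\dot F,U\ra$.

\begin{definition}\label{def2D}
Such a triple $(U,z,\Lambda)$ is an \emph{SE solution of the plate system} if it satisfies the following four conditions.
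\begin{enumerate}
\item \emph{Momentum balance.} For every $\Phi\in\X$, the function $\fm(\dot u,\varphi)$ belongs to $H^1(0,T)$, has initial value $\fm(v^0,\varphi)$, and
\begin{equation}\label{mom}
\tfrac{\rm d}{{\rm d}t}\fm(\dot u,\varphi)+\fd(\dot U,\Phi)+\fc(U,\Phi)+\fj(z;U,\Phi)+\la\Lambda,\Phi\ra=\la F,\Phi\ra .
\end{equation}
\item \emph{Semistability.} For a.e.\ $t$, and for $t=0$ with $U(0)=U^0$,
\begin{equation}\label{semi}
\cS(U(t),z(t))\le\cS(U(t),\tilde z)+a_1\int_{\GC}(z(t)-\tilde z)\qquad\text{for all }0\le\tilde z\le z(t).
\end{equation}
\item \emph{Energy-dissipation inequality.} For a.e.\ $t$,
\begin{multline}\label{en}
\tfrac12\fm(\dot u(t))+\cE(U(t),z(t))+\int_0^t\fd(\dot U)+a_1\int_{\GC}(z^0-z(t))\\
\le\tfrac12\fm(v^0)+\cE(U^0,z^0)+\cW(t).
\end{multline}
\item \emph{Contact law.} For a.e.\ $t$, we have $\Lambda(t)=H_\nu'(U(t))$ on $\X$ if $\nu<\infty$. If $\nu=\infty$, then
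\begin{equation}\label{Sig}
U(t)\in\K,\qquad\la\Lambda(t),\Phi\ra\le0\ \text{ for all }\Phi\in\K\cap\X,\qquad\la\Lambda(t),U(t)\ra=0 .
\end{equation}
\end{enumerate}
\end{definition}

By \eqref{KL}, the constraint in \eqref{Sig} reads $\J{\bar u}\cdot n\ge\frac12|\J{\nabla u_3}\cdot n|$ on $\gC$.

\subsection{Our first result: convergence for general viscosity}
Let $\delta_k>0$ be the least eigenvalue of $\bD_k$. The size of the inertia that disappears in the limit is measured by
\[
\mu_k=\eps_k^2\varrho_k\quad\text{if }\varrho>0,\qquad\qquad\mu_k=\varrho_k\quad\text{if }\varrho=0 .
\]
We shall use the condition
\begin{equation}\label{thr}
\mu_k/\delta_k\to0 .
\end{equation}
It holds automatically if $\bD>0$, if $\varrho_k\equiv0$, or if $\varrho>0$ and the physical viscosity $\bD_k/\eps_k$ is independent of $k$.

\begin{maintheorem}\label{T1}
Assume Hypotheses \ref{HA}--\ref{HC}, and let $(U_k,z_k)$ be SE solutions. There exist a subsequence and a triple $(U,z,\Lambda)$ as in \eqref{reg} such that
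\[
U_k\wsto U\ \text{ in }L^\infty(0,T;\Y),\qquad z_k(t)\wsto z(t)\ \text{ in }L^\infty(\GC)\text{ for all }t\in[0,T],
\]
and conditions 1--3 of Definition \ref{def2D} hold. If $\nu=\infty$, the first two conditions in \eqref{Sig} hold as well.

The triple is an SE solution of the plate system in each of the following cases:
\begin{itemize}
\item[(i)] $\nu=0$;
\item[(ii)] $0<\nu<\infty$ and \eqref{thr} holds;
\item[(iii)] $\nu=\infty$, \eqref{thr} holds, and either $\varrho=0$ or $\bD>0$.
\end{itemize}
If $\varrho=0$ and \eqref{thr} holds, then $U_k\to U$ strongly in $L^2(0,T;\Y)$.
\end{maintheorem}

\begin{remark}[The constitutive law]\label{rmkmem}
Split $\Sym=\Sym_\parallel\oplus\Sym_\perp$ into the planar matrices and their orthogonal complement. Write $E=\xi+\eta$ accordingly, and use block notation for $\bC$ and $\bD$. Suppose for brevity that the load $F=(f,G)$ has $G_\perp=0$. Testing \eqref{mom} with $(0,\Psi)$, where $\Psi\in L^2(\Omega;\Sym_\perp)$, gives $(\bC E+\partial_t(\bD E))_\perp=0$.

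If $\bD=0$, this yields the usual reduced elasticity tensor. If $\bD>0$, put
\[
M=\bD_{\perp\perp}^{-1}\bD_{\perp\parallel},\qquad B=\bC_{\perp\parallel}-\bC_{\perp\perp}M,\qquad\zeta=\eta+M\xi .
\]
Then the planar stress $\sigma$ is given by
\[
\sigma=\bD_0\dot\xi+\bC_0\xi+B^{\top}\zeta,\qquad\bD_{\perp\perp}\dot\zeta+\bC_{\perp\perp}\zeta=-B\xi ,
\]
where $\bD_0$ and $\bC_0$ represent the quadratic forms of $\bD$ and $\bC$ evaluated at $\xi-M\xi$. Eliminating $\zeta$ produces a memory kernel, which vanishes exactly when $B=0$. This is the effect found in \cite{Licht}. The ordinary differential equation for $\eta$ also appears in \cite[Sec.~6.1]{BDR}, where the decoupling assumption is then used to force $\eta=0$.
\end{remark}

\begin{remark}[Comparison with \cite{BDR}]
By Remark \ref{rmkload}, the loads in Theorems 1 and 2 of \cite{BDR} satisfy the first and the second alternative of Hypothesis \ref{HB}, respectively. The convergence of the initial energies assumed there gives Hypothesis \ref{HC}, by lower semicontinuity of the individual terms. For their Theorem 2 we understand here that $F_k(0)\to F(0)$ and that $v_3^0$ does not depend on $x_3$, in agreement with the limit energies used there. Both theorems are then special cases of our Theorems \ref{T1} and \ref{T2}.
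\end{remark}

\subsection{Our second result: the energy-dissipation balance}

\begin{maintheorem}\label{T2}
In the setting of Theorem \ref{T1}, let $\bD>0$, with arbitrary $\varrho\ge0$, $b\ge0$ and $\nu\in[0,\infty]$. Then $(U,z,\Lambda)$ is an SE solution of the plate system, and $\varrho\dot u_3\in C([0,T];L^2(\omega))$. For every $t\in[0,T]$, condition \eqref{semi} holds and \eqref{en} is an equality. Moreover,
\[
U_k\to U\quad\text{strongly in }H^1(0,T;\Y),
\]
and for every $t\in[0,T]$ we have $\fm_k(\dot u_k(t))\to\fm(\dot u(t))$ and $\cE_k(U_k(t),z_k(t))\to\cE(U(t),z(t))$.
\end{maintheorem}

\begin{remark}
The balance can fail for $\bD=0$. Take $\varrho=\nu=b=0$, $F=0$, $z^0=1$ and $\J{U^0}=0$. Then \eqref{mom} forces $U(t)=0$ for a.e.\ $t$. Equality in \eqref{en} would give $\frac12\fc(U^0)=(a_0+a_1)\int_{\GC}(1-z(t))$, which is impossible if $\fc(U^0)$ is large.
\end{remark}

\subsection{Our third result: sharpness of the threshold}
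Let $L=2\pi/3$ and consider
\begin{equation}\label{geo}
\omega_+=(0,L)\times(0,1),\qquad\omega_-=(-L,0)\times(0,1),\qquad\gD=\{\pm L\}\times(0,1).
\end{equation}

\begin{maintheorem}\label{T3}
In the geometry \eqref{geo}, let $\bC=\mathrm{Id}$, $\varrho_k=1$ and $F_k=0$, and let $a_i^k=a_i>0$ and $b_k=b\ge0$ be fixed. There is $\kappa>0$ with the following property. Let $\bD_k=\delta_k\mathrm{Id}$, where $\delta_k>0$ and $\sup_k\delta_k/\eps_k^2<\infty$. Then, along a subsequence, there are $\nu_k\to\nu\in(0,\infty)$, initial data satisfying Hypothesis \ref{HC}, and Balanced SE solutions with $z_k\equiv1$, whose limit satisfies
\[
\J{U(t)}\cdot n>0\ \text{ on }\GC\qquad\text{and}\qquad\Lambda(t)\ne0\qquad\text{for a.e.\ }t .
\]
In particular, the limit violates the contact law.
\end{maintheorem}

Thus, for $\varrho>0$, condition \eqref{thr} in case (ii) cannot be replaced by any weaker condition on $(\eps_k,\delta_k)$. The initial state in the example is not in elastic equilibrium. This is allowed both here and in \cite{BDR}.

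\section{Preliminary estimates}\label{s4}

The first lemma is a quantitative form of the standard corrector construction for plates, cf.\ \cite{MM,BDR}.

\begin{lemma}\label{Lrec}
Every weak cluster point in $\Y$ of a bounded sequence $\Phi_k\in\X_k$ belongs to $\X$. Moreover, there are uniformly bounded linear maps $R_k:\X\to\X_k$ such that $R_k\Phi\to\Phi$ and $\J{R_k\Phi}=\J\Phi$ for every $\Phi\in\X$. The displacement $\varphi^k$ of $R_k\Phi$ satisfies $\|\varphi_3^k-\varphi_3\|_{L^2}\le C\eps_k^2\|\Phi\|$.
\end{lemma}
\begin{proof}
The first assertion follows from $\|e_{i3}(\varphi_k)\|_{L^2}\le\eps_k\|\Phi_k\|$.

Given $\Phi\in\X$, let $\eta_i=\Psi_{i3}$ and write $x'=(x_1,x_2)$. Set $\eta$ equal to zero where $\operatorname{dist}(x',\partial\omega)<2\sqrt{\eps_k}$, and then mollify in $x'$ at scale $\sqrt{\eps_k}$. The resulting field $\eta^k$ vanishes near $\partial\omega\times I$, converges to $\eta$ in $L^2$, and satisfies
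\[
\|\eta^k\|_{L^2}+\sqrt{\eps_k}\,\|\nabla_{x'}\eta^k\|_{L^2}\le C\|\eta\|_{L^2}.
\]
Define $R_k\Phi=(\varphi^k,e^k(\varphi^k))$ by
\[
\varphi^k=\varphi+\int_0^{x_3}\big(2\eps_k\eta_1^k,\,2\eps_k\eta_2^k,\,\eps_k^2\eta_3^k\big)(x',s)\dd s .
\]
The quantities $\|\varphi^k-\varphi\|_V$, $\|e^k_{\alpha\beta}(\varphi^k)-\Psi_{\alpha\beta}\|_{L^2}$ and $\|e^k_{i3}(\varphi^k)-\eta_i^k\|_{L^2}$ are all at most $C\sqrt{\eps_k}\|\Phi\|$. The remaining claims follow directly from the formula for $\varphi^k$.
\end{proof}

The next lemma says that any Kirchhoff--Love opening is dominated by a purely in-plane one. It is the source of our bound on the contact reaction.

\begin{lemma}\label{Ldom}
For every $\Phi\in\X$ there is $\Phi^\sharp=(\varphi^\sharp,\Psi^\sharp)\in\X$ such that
\[
\varphi_3^\sharp=0,\qquad\Phi^\sharp\pm\Phi\in\K,\qquad\|\Phi^\sharp\|\le C\|\Phi\| .
\]
\end{lemma}
\begin{proof}
Use the representation \eqref{KL}. Extend the restriction of $|\bar\varphi|+|\nabla\varphi_3|$ to $\omega_\pm$ to a nonnegative function $g_\pm\in H^1(\R^2)$ of norm at most $C\|\Phi\|$. Then $|\J\Phi\cdot n|\le g_++g_-$ on $\GC$.

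A partition of unity subordinate to Lipschitz charts of $\omega_+$ provides a field $N\in C_c^\infty(\R^2;\R^2)$ that vanishes near $\gD$ and satisfies $N\cdot n\ge1$ a.e.\ on $\gC$. Let $\varphi^\sharp=((g_++g_-)N,0)$ on $\omega_+\times I$ and $\varphi^\sharp=0$ on $\omega_-\times I$, and take $\Psi^\sharp=e(\varphi^\sharp)$.
\end{proof}

\begin{lemma}\label{Lz}
If $z_k\wsto z$ in $L^\infty(\GC)$, then
\[
\sup\{|\fj(z_k-z;U,\Phi)|:\ \|U\|\le1,\ \|\Phi\|\le1\}\to0 .
\]
\end{lemma}
\begin{proof}
The products $\J U\cdot\J\Phi$ form a relatively compact subset of $L^1(\GC)$, and weak$^*$ convergence is uniform on such sets.
\end{proof}

\begin{proposition}[A priori estimates]\label{Papr}
Under Hypotheses \ref{HA}--\ref{HC}, for all large $k$,
\begin{gather*}
\sup_{[0,T]}\Big(\|U_k\|^2+\fm_k(\dot u_k)+H_{\nu_k}(U_k)+b_kP(z_k)\Big)\le C,\\
\int_0^T\fd_k(\dot U_k)+\delta_k\int_0^T\|\dot U_k\|^2\le C .
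\end{gather*}
\end{proposition}
\begin{proof}
We have $\cE_k(U,z)\ge c\|U\|^2+H_{\nu_k}(U)+b_kP(z)-C$ for $U\in\X_k$. Under the first alternative of Hypothesis \ref{HB}, integration by parts bounds the work in \eqref{en3} by $C\sup_{[0,T]}\|U_k\|$. Under the second one, Young's inequality bounds it by $C+\frac12\int_0^t\fd_k(\dot U_k)$. In both cases this term can be absorbed after taking the supremum in $t$. Finally, $\delta_k\|\dot U_k\|^2\le C\fd_k(\dot U_k)$ by Korn's inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

\step{Step 0: compactness.}
Along a subsequence, $U_k\wsto U$ in $L^\infty(0,T;\Y)$. Lemma \ref{Lrec}, applied to time averages, shows that $U(t)\in\X$ for a.e.\ $t$. The same lemma gives $U^0\in\X$. By Proposition \ref{Papr},
\begin{equation}\label{conv}
\begin{aligned}
\bD_k^{1/2}E_k&\wto\bD^{1/2}E&&\text{in }H^1(0,T;L^2),\\
u_{k,3}&\wsto u_3&&\text{in }W^{1,\infty}(0,T;L^2),\ \text{ if }\varrho>0 .
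\end{aligned}
\end{equation}
Both sequences therefore converge weakly in $L^2$ at every time, which also gives the initial conditions after \eqref{reg}. The in-plane part of $\fm_k(\dot u_k,\varphi)$ is $O(\eps_k\|\varphi\|_{L^2})$. If $\varrho=0$, the whole expression is $O(\sqrt{\varrho_k}\|\varphi\|_{L^2})$. Hence $\fm_k(\dot u_k,\varphi^k)\wsto\fm(\dot u,\varphi)$ in $L^\infty(0,T)$ whenever $\varphi^k\to\varphi$ in $L^2$.

Helly's theorem yields a nonincreasing $z$ with $z_k(t)\wsto z(t)$ for all $t$. If $b>0$, the perimeter bound makes this convergence strong in $L^1(\GC)$. By Lemma \ref{Lz} and dominated convergence,
\begin{equation}\label{zrep}
\int_0^T\sup_{\|W\|,\|\Phi\|\le1}|\fj(z_k(t)-z(t);W,\Phi)|\dd t\to0 .
\end{equation}
The same holds with $z_k-z$ multiplied by a fixed characteristic function. We may thus replace $z_k$ by $z$ in the adhesive terms, although no compactness in time is known for $\J{U_k}$.

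\step{Step 1: the momentum balance and the contact reaction.}
Define $\Sigma\in L^2(0,T;\X^*)$ by
\[
\la\Sigma,\Phi\ra=\la F,\Phi\ra-\fd(\dot U,\Phi)-\fc(U,\Phi)-\fj(z;U,\Phi).
\]
Let $\Phi\in\X$, and let $\theta\in H^1(0,T)$ satisfy $\theta(T)=0$. Test \eqref{mom3} with $\theta R_k\Phi$. Since $R_k$ preserves jumps, Step 0 gives
\begin{equation}\label{Ldef}
\int_0^T\theta\la\Lambda_k,\Phi\ra\to\mathcal L(\theta,\Phi):=\theta(0)\fm(v^0,\varphi)+\int_0^T\dot\theta\,\fm(\dot u,\varphi)+\int_0^T\theta\la\Sigma,\Phi\ra .
\end{equation}
Now $\la\Lambda_k,\Phi\ra=-\nu_k\int_{\GC}(\J{U_k}\cdot n)^-\J\Phi\cdot n$. Hence $\mathcal L(\theta,\Phi)\le0$ whenever $\theta\ge0$ and $\Phi\in\K\cap\X$. Apply this to $\Phi^\sharp\pm\Phi$ from Lemma \ref{Ldom}. The inertial terms vanish on $\Phi^\sharp$, so for $\theta\ge0$ we get
\[
|\mathcal L(\theta,\Phi)|\le-\mathcal L(\theta,\Phi^\sharp)=-\int_0^T\theta\la\Sigma,\Phi^\sharp\ra\le C\|\Phi\|\int_0^T\theta\,\|\Sigma\|_{\X^*}.
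\]
For general $\theta$ the same bound holds with $|\theta|$ on the right, by splitting $\theta=\theta^+-\theta^-$. Thus $\mathcal L(\cdot,\Phi)$ is represented by a function bounded a.e.\ by $C\|\Phi\|\,\|\Sigma(t)\|_{\X^*}$. Since $\mathcal L$ is bilinear and $\X$ is separable, there is $\Lambda\in L^2(0,T;\X^*)$ with
\[
\mathcal L(\theta,\Phi)=\int_0^T\theta\la\Lambda,\Phi\ra .
\]
This identity is the weak form of \eqref{mom} together with its initial condition. Moreover, $\Lambda(t)\le0$ on $\K\cap\X$ for a.e.\ $t$.

If $\nu<\infty$, then $\Lambda_k$ is bounded in $L^\infty(0,T;\Y^*)$, and $\la\Lambda_k,\Phi\ra\wto\la\Lambda,\Phi\ra$ in $L^2(0,T)$ for each $\Phi\in\X$. If $\nu=0$, it follows that $\Lambda=0$, which is the contact law in case (i).

\step{Step 2: semistability and the energy-dissipation inequality.}
Put $a^k=a_0^k+a_1^k$ and $a=a_0+a_1$. For a set $A\subset\GC$ of finite perimeter, choose $\tilde z=z_k(t)\chi_A$ in \eqref{semi3}; this is in the spirit of the recovery sequences in \cite{RT15}. When $b_k>0$ we use the submodularity inequality
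\[
P(z_k\chi_A)+P(z_k\vee\chi_A)\le P(z_k)+P(\chi_A).
\]
In all cases we obtain
\[
\int_{\GC\setminus A}z_k\big(\tfrac\kappa2|\J{U_k}|^2-a^k\big)+b_kP(z_k\vee\chi_A)\le b_kP(\chi_A).
\]
Integrate over an arbitrary time interval. By \eqref{zrep} and convexity, the quadratic term is lower semicontinuous. If $b>0$, so is the perimeter term on the left, by Fatou's lemma; if $b=0$, we drop it. Hence, for a.e.\ $t$,
\begin{equation}\label{Aineq}
\int_{\GC\setminus A}z\big(\tfrac\kappa2|\J U|^2-a\big)+bP(z\vee\chi_A)\le bP(\chi_A).
\end{equation}
The pairs $(\chi_A,P(\chi_A))$ form a separable subset of $L^1(\GC)\times\R$, and \eqref{Aineq} is preserved under convergence in this space. So the exceptional set of times can be chosen independent of $A$.

If $b>0$, the choice $\chi_A=\tilde z\le z(t)$ gives \eqref{semi}. If $b=0$, we let $\GC\setminus A$ range over rectangles. This gives $z(\frac\kappa2|\J U|^2-a)\le0$ a.e.\ on $\GC$, which again implies \eqref{semi}. The same argument works without integration at any time at which $U_k(t)\wto U(t)$, and in particular at $t=0$.

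Next, integrate \eqref{en3} over an arbitrary time interval. The right-hand side converges by Hypotheses \ref{HB} and \ref{HC}; if $\bD$ is singular, we first integrate the work by parts. The terms linear in $z_k$ converge. The kinetic, viscous, elastic, adhesive and perimeter terms are lower semicontinuous by Step 0. For the penalty term, fix a finite $\nu'<\nu$, use that $H_{\nu_k}\ge H_{\nu'}$ for large $k$ and that $H_{\nu'}$ is convex, and let $\nu'\uparrow\nu$. This proves \eqref{en}. If $\nu=\infty$, it also shows that $U(t)\in\K$ for a.e.\ $t$.

\step{Step 3: the contact law for finite $\nu$.}
Assume \eqref{thr} and $\nu<\infty$. It suffices to prove that
\begin{equation}\label{jumps}
\J{U_k}\to\J U\quad\text{strongly in }L^2((0,T)\times\GC).
\end{equation}
Compactness in time is missing only along the closed subspace
\[
\cN=\{\Phi\in\X:\ \varrho\varphi_3=0,\ \bD\Psi=0\},
\]
on which the limit equation is static. On this subspace we argue by monotonicity.

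Let $(\Phi_i)$ be a $\fc$-orthonormal basis of $\cN$, possibly finite or empty. For $W\in\Y$ put $\Pi_NW=\sum_{i\le N}\fc(W,\Phi_i)\Phi_i$. Since the jump operator is compact,
\[
r_N:=\sup\{\|\J{W-\Pi_NW}\|_{L^2(\GC)}:\ W\in\cN,\ \|W\|\le1\}\to0\qquad\text{as }N\to\infty .
\]
Set $W_k=U_k-U$. By Lemma \ref{Lrec} and the pointwise form of \eqref{conv}, for a.e.\ $t$ every weak cluster point of $W_k(t)$ belongs to $\cN$. Therefore $\limsup_k\|\J{W_k(t)-\Pi_NW_k(t)}\|_{L^2(\GC)}\le Cr_N$. The uniform bound on $W_k$ and Fatou's lemma give
\begin{equation}\label{tail}
\limsup_k\|\J{W_k-\Pi_NW_k}\|_{L^2((0,T)\times\GC)}\le Cr_N .
\end{equation}

Fix $\Phi\in\cN$ and a nonnegative $\theta\in C_c^\infty(0,T)$. The functions $p_k=\fc(U_k,\Phi)$ are uniformly bounded, and $\|\dot p_k\|_{L^2(0,T)}\le C\delta_k^{-1/2}$. Test \eqref{mom3} with $\theta p_kR_k\Phi$. We have
\[
|\fm_k(\dot u_k,\varphi^k)|\le C\mu_k\|\dot U_k\| .
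\]
This is immediate if $\varrho=0$. If $\varrho>0$, it follows from $\varphi_3=0$ and Lemma \ref{Lrec}. After integration by parts, the inertial term is thus bounded by $C\mu_k/\delta_k$, which tends to zero. The viscous term is bounded by $C\fd_k(R_k\Phi)^{1/2}$, which tends to $C\fd(\Phi)^{1/2}=0$.

On $\cN$, equation \eqref{mom} reads $\la F,\Phi\ra=\fc(U,\Phi)+\fj(z;U,\Phi)+\la\Lambda,\Phi\ra$. Using this and \eqref{zrep}, we arrive at
\[
\int_0^T\theta p_k\big\{\fc(W_k,\Phi)+\fj(z;W_k,\Phi)+\la\Lambda_k-\Lambda,\Phi\ra\big\}\to0 .
\]
The expression in braces tends weakly to zero in $L^2(0,T)$. We may therefore replace $p_k$ by $p_k-\fc(U,\Phi)=\fc(W_k,\Phi)$. This factor also tends weakly to zero, so we may then replace $\Lambda$ by $H_\nu'(U)$. Finally, $\Lambda_k-H_\nu'(U_k)\to0$ uniformly in $\Y^*$. Summing over $\Phi=\Phi_i$ with $i\le N$, we obtain
\[
\int_0^T\theta\big\{\fc(\Pi_NW_k)+\fj(z;W_k,\Pi_NW_k)+\la H_\nu'(U_k)-H'_\nu(U),\Pi_NW_k\ra\big\}\to0 .
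\]
The last two terms depend on $\Pi_NW_k$ only through its jump. By \eqref{tail}, replacing $\Pi_NW_k$ by $W_k$ in them causes an error of at most $Cr_N$ in the limit. After this replacement they are nonnegative, by the convexity of $H_\nu$. Hence $\limsup_k\int_0^T\theta\|\Pi_NW_k\|^2\le Cr_N$. Together with \eqref{tail}, this gives
\[
\limsup_k\int_0^T\theta\,\|\J{W_k}\|_{L^2(\GC)}^2\le C(r_N+r_N^2),
\]
with $C$ independent of $N$. Let $N\to\infty$. Since $\theta$ is arbitrary and $W_k$ is bounded in $L^\infty(0,T;\Y)$, \eqref{jumps} follows. This settles case (ii).

\step{Step 4: convergence of the kinetic terms.}
In Steps 4 and 5 we assume \eqref{thr}, and that $\varrho=0$ or $\bD>0$. The value $\nu\in[0,\infty]$ is arbitrary. We claim that
\begin{equation}\label{kin}
\fm_k(\dot u_k)\to\fm(\dot u)\quad\text{and}\quad\fm_k(\dot u_k,u_k)\to\fm(\dot u,u)\qquad\text{in }L^1(0,T).
\end{equation}
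If $\varrho=0$, this follows from $\int_0^T\fm_k(\dot u_k)\le C\varrho_k/\delta_k$ and $\fm_k(u_k)\le C\varrho_k$.

Let $\varrho>0$ and $\bD>0$. Then $U_k$ is bounded in $H^1(0,T;\Y)$, so the in-plane contributions to \eqref{kin} vanish in the limit. Put $y_k=\int_I\dot u_{k,3}\dd x_3$. This sequence is bounded in $L^2(0,T;H^1(\omega))$ and, uniformly in time, in $L^2(\omega)$. Poincar\'e's inequality in $x_3$ gives $\|\dot u_{k,3}-y_k\|_{L^2((0,T)\times\Omega)}\le C\eps_k^2$.

For $\psi\in C_c^\infty(\omega)$, the displacement $\varphi=(-x_3\nabla\psi,\psi)$ has no jump, and $e^k(\varphi)=e(\varphi)$. By \eqref{mom3}, $\fm_k(\dot u_k,\varphi)$ is bounded in $H^1(0,T)$, so it converges uniformly to $\fm(\dot u,\varphi)$. Consequently
\begin{equation}\label{velo}
y_k(t)\wto\dot u_3(t)\quad\text{in }L^2(\omega)\text{ for every }t\in[0,T],
\end{equation}
where we take the weakly continuous representative of $\dot u_3$. Thus $y_k\to\dot u_3$ in $L^2(0,T;H^{-1}(\omega))$. By Ehrling's lemma, the convergence also holds in $L^2(0,T;L^2(\omega))$. Hence $\dot u_{k,3}$ and $u_{k,3}$ converge strongly in $L^2((0,T)\times\Omega)$, and \eqref{kin} follows.

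\step{Step 5: complementarity and strong convergence.}
Testing \eqref{mom3} with $(T-t)U_k$ gives
\begin{equation}\label{lag}
\begin{aligned}
\int_0^T(T-t)\la\Lambda_k,U_k\ra={}&T\fm_k(v_k^0,u_k^0)+\int_0^T\big\{(T-t)\fm_k(\dot u_k)-\fm_k(\dot u_k,u_k)\big\}\\
&+\frac T2\fd_k(U_k^0)-\frac12\int_0^T\fd_k(U_k)\\
&+\int_0^T(T-t)\big\{\la F_k,U_k\ra-\fc(U_k)-\fj(z_k;U_k)\big\}.
\end{aligned}
\end{equation}
The analogous identity holds for $(U,z,\Lambda)$. Indeed, if $\varrho=0$, then \eqref{mom} is an identity in $\X^*$ at a.e.\ time, and $\bD^{1/2}E\in H^1(0,T;L^2)$. If $\bD>0$, then $U\in H^1(0,T;\X)$ is an admissible test function. By \eqref{kin}, \eqref{zrep} and lower semicontinuity,
\begin{equation}\label{limsup}
\limsup_k\int_0^T(T-t)\la\Lambda_k,U_k\ra\le\int_0^T(T-t)\la\Lambda,U\ra .
\end{equation}
Now $\la\Lambda_k,U_k\ra=2H_{\nu_k}(U_k)\ge0$. If $\nu=\infty$, Steps 1 and 2 give $\la\Lambda,U\ra\le0$ a.e. So \eqref{limsup} forces $\la\Lambda,U\ra=0$ a.e., which settles case (iii).

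For every $\nu$, the integrals on the left of \eqref{limsup} in fact converge to the right-hand side. For $\nu=\infty$ we have just seen this, and for finite $\nu$ it follows from \eqref{jumps}. Hence there is no loss in any of the semicontinuous terms of \eqref{lag}. In particular,
\[
\int_0^T(T-t)\fc(U_k)\to\int_0^T(T-t)\fc(U).
\]
Since $E_k$ is bounded in $L^\infty(0,T;L^2)$, we infer that $E_k\to E$ in $L^2(0,T;L^2)$. The entries of $e(u_k)$ are those of $E_k$ multiplied by $1$, $\eps_k$ or $\eps_k^2$. Therefore $e(u_k)\to e(u)$, and Korn's inequality gives $U_k\to U$ in $L^2(0,T;\Y)$. \qed

\section{Proof of Theorem \ref{T2}}\label{s6}

\step{Step 1: conditions at every time.}
Since $\bD>0$, condition \eqref{thr} holds, and $(U,z,\Lambda)$ is an SE solution by Theorem \ref{T1}. Moreover, $U_k\wto U$ in $H^1(0,T;\Y)$, so $U_k(t)\wto U(t)$ for every $t$. Step 2 of Section \ref{s5} then yields \eqref{semi} at every time.

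If $\varrho>0$, Jensen's inequality and \eqref{velo} give $\liminf_k\fm_k(\dot u_k(t))\ge\fm(\dot u(t))$; for $\varrho=0$ this is trivial. Thus, at every fixed $t$, each of the four terms on the left of \eqref{en3} is lower semicontinuous, while the right-hand side converges. So \eqref{en} holds at every time.

\step{Step 2: the mechanical energy identity.}
Let $Z=\{\psi\in H^2(\omega):\psi=0,\ \nabla\psi=0\text{ on }\gD\}$. We have $\dot u_3\in L^2(0,T;Z)$. Since $\Lambda\in L^2(0,T;\X^*)$, equation \eqref{mom} with $\varphi=(-x_3\nabla\psi,\psi)$ gives $\varrho\ddot u_3\in L^2(0,T;Z^*)$. The Lions--Magenes lemma \cite{LM} for the triple $Z\subset L^2(\omega)\subset Z^*$ shows that $\varrho\dot u_3\in C([0,T];L^2(\omega))$. It also shows that $\fm(\dot u)$ is absolutely continuous, with
\[
\tfrac{\rm d}{{\rm d}t}\tfrac12\fm(\dot u)=\la\varrho\ddot u_3,\dot u_3\ra .
\]

Furthermore, $\la\Lambda,\dot U\ra=\frac{\rm d}{{\rm d}t}H_\nu(U)$ a.e. For finite $\nu$ this is the chain rule. For $\nu=\infty$, continuity gives $U(s)\in\K$ for all $s$. By \eqref{Sig}, for a.e.\ $t$ the function $s\mapsto\la\Lambda(t),U(s)\ra$ attains its maximum at $s=t$ and is differentiable there. So both sides vanish.

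Testing \eqref{mom} with $\dot U$ now gives, for every $t$,
\begin{equation}\label{mech}
\Big[\tfrac12\fm(\dot u)+\tfrac12\fc(U)+H_\nu(U)\Big]_0^t+\int_0^t\fd(\dot U)+\int_0^t\fj(z;U,\dot U)=\cW(t).
\end{equation}

\step{Step 3: the balance.}
We use the Riemann-sum argument of \cite{Roub09}. Fix $t>0$, let $t_i=it/M$, and set $z^M=z(t_i)$ on $(t_{i-1},t_i]$. Semistability at time $t_{i-1}$, tested with $z(t_i)$, yields
\[
\int_{t_{i-1}}^{t_i}\fj(z^M;U,\dot U)\le\cS(U(t_i),z(t_i))-\cS(U(t_{i-1}),z(t_{i-1}))+a_1\int_{\GC}(z(t_{i-1})-z(t_i)).
\]
Being monotone, $z$ is continuous in $L^1(\GC)$ outside a countable set of times. Hence $z^M\to z$ in $L^1((0,t)\times\GC)$, with a uniform bound. Summing over $i$ and letting $M\to\infty$, we find
\[
\int_0^t\fj(z;U,\dot U)\le\cS(U(t),z(t))-\cS(U^0,z^0)+a_1\int_{\GC}(z^0-z(t)).
\]
Combined with \eqref{mech}, this is the converse of \eqref{en}. So equality holds at every time.

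\step{Step 4: strong convergence.}
By \eqref{en3} and Step 3, the upper limit of the left-hand side of \eqref{en3} is at most the left-hand side of \eqref{en}. Each of the four terms is lower semicontinuous, so each of them converges. This proves the convergence of the kinetic and stored energies. It also gives $\int_0^T\fd_k(\dot U_k)\to\int_0^T\fd(\dot U)$.

Since $\bD_k\to\bD>0$, it follows that $\dot E_k\to\dot E$ strongly in $L^2(0,T;L^2)$. As $E_k(0)\to E^0$, we obtain $E_k\to E$ in $H^1(0,T;L^2)$. Korn's inequality, applied as at the end of Section \ref{s5}, gives $U_k\to U$ in $H^1(0,T;\Y)$. \qed

\section{Proof of Theorem \ref{T3}}\label{s7}

\step{Step 1: reduction to one space dimension.}
We look for solutions of the form
\begin{equation}\label{ans}
z_k\equiv1,\qquad u_k(t,x)=\big(A\operatorname{sign}(x_1)\,y(t/\eps_k,|x_1|),\,0,\,0\big),
\end{equation}
with a constant $A>0$. The stress is then a multiple of $e_1\otimes e_1$, and $\J{u_k}=2Ay(t/\eps_k,0)\,e_1$. Put $\eta=\delta_k/\eps_k$, and write $\nu$ for $\nu_k$ until Step 4. Let $h=2\kappa+\nu$. Since $2s^-=|s|-s$, equation \eqref{mom3} holds if $y=y(\tau,x)$ solves
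\begin{equation}\label{rod}
\begin{gathered}
y_{\tau\tau}=\sigma_x,\qquad\sigma=y_x+\eta y_{x\tau}\qquad\text{for }0<x<L,\\
y=0\ \text{ at }x=L,\qquad hy-\sigma=\nu|y|\ \text{ at }x=0 .
\end{gathered}
\end{equation}
We construct a solution that is the product of $e^{-r\tau}$ and a $2\pi$-periodic function of $\tau$.

\step{Step 2: a uniform nonresonance estimate.}
For $j\in\mathbb Z$ let $s_j=-r+ij$ and $q_j=s_j(1+\eta s_j)^{-1/2}$, with the principal square root. The function $e^{s_j\tau}\sinh(q_j(L-x))$ solves the differential equation and the Dirichlet condition in \eqref{rod}. For this function, $hy-\sigma$ at $x=0$ equals $\Delta_je^{s_j\tau}$, where
\[
\Delta_j=h\sinh(q_jL)+(1+\eta s_j)q_j\cosh(q_jL).
\]
For $j\ne\pm1$ put $Y_j(x)=\sinh(q_j(L-x))/\Delta_j$. At $r=0$, the function $Y_0$ extends continuously as $(L-x)/(1+hL)$. We claim that, if $|r|$, $\eta\ge0$ and $|h-3^{-1/2}|$ are small enough, then
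\begin{equation}\label{Yb}
(1+|j|)\|Y_j\|_{L^\infty}+\|Y_j'\|_{L^\infty}\le C\qquad\text{for all }j\ne\pm1 .
\end{equation}
For $j=0$ this is clear. For $|j|\ge2$ we have $|q_j|\le C|j|$, and both $|\sinh(q_j(L-x))|$ and $|\cosh(q_j(L-x))|$ are at most $\cosh(L\operatorname{Re}q_j)$. By conjugation it is therefore enough to prove that
\[
|\Delta_j|\ge cj\cosh(L\operatorname{Re}q_j)\qquad\text{for }j\ge2 .
\]
Suppose that the ratio $|\Delta_j|/(j\cosh(L\operatorname{Re}q_j))$ tends to zero along a sequence with $(r,\eta,h)\to(0,0,3^{-1/2})$. Recall that $L=2\pi/3$, so that $|\cos jL|\ge\frac12$ and $|\sin jL|\le\frac{\sqrt3}2$.

If $j$ is constant along a subsequence, then $|\Delta_j|\to|3^{-1/2}\sin jL+j\cos jL|\ge\frac{j-1}2$, a contradiction.

So $j\to\infty$. As $|(1+\eta s_j)q_j|\ge cj$, we must have $|\cosh(q_jL)|/\cosh(L\operatorname{Re}q_j)\to0$. The identity $|\cosh(a+ib)|^2=\sinh^2a+\cos^2b$ then gives
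\[
\operatorname{Re}q_j\to0,\qquad\cos(L\operatorname{Im}q_j)\to0 .
\]
Write $1+\eta s_j=Re^{2i\vartheta}$, where $0\le\vartheta<\pi/4$ and $\frac12\le R\le2+\eta j$. Then
\[
\operatorname{Re}q_j=R^{-1/2}(j\sin\vartheta-r\cos\vartheta),\qquad\sin\vartheta\ge\tfrac12\sin2\vartheta=\frac{\eta j}{2R}.
\]
Hence $\eta j^2R^{-3/2}\to0$. Whenever $\eta j\ge1$, this quantity is at least $c(j/\eta)^{1/2}$. So eventually $\eta j<1$ and $R\le3$, and therefore $\eta j^2\to0$. It follows that $q_j-s_j=O(\eta j^2)\to0$. Thus $\cos jL\to0$, a contradiction. This proves \eqref{Yb}.

For $j=\pm1$ we use instead $Y_{\pm1}(x)=\sinh(q_{\pm1}(L-x))/\sinh(q_{\pm1}L)$. The function $s\coth(sL)$ takes the value $-3^{-1/2}$ at $s=i$. Its derivative there is $ic_*$, with $c_*=L/\sin^2L-\cot L>0$. Consequently
\begin{equation}\label{first}
\frac{\Delta_1}{\sinh(q_1L)}=h-3^{-1/2}-ic_*r+\mathsf R(r,\eta),\qquad|\mathsf R(r,\eta)|\le C(r^2+\eta).
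\end{equation}

\step{Step 3: a slowly decaying oscillation.}
Fix a small $\nu_*>0$ and define $\kappa$ by $2\kappa=3^{-1/2}-\nu_*$. Then $h-3^{-1/2}=\nu-\nu_*$. Let $Q$ be a real $2\pi$-periodic function without first harmonics, and put $p=\cos+Q$. Let $g_j$ be the Fourier coefficients of $\nu|p|$. We solve for $(Q,\nu,r)$ the system
\begin{equation}\label{fix}
\begin{gathered}
Q=\sum_{j\ne\pm1}Y_j(0)g_je^{ij\tau},\\
\nu=\nu_*+\operatorname{Re}(2g_1-\mathsf R),\qquad r=-c_*^{-1}\operatorname{Im}(2g_1-\mathsf R).
\end{gathered}
\end{equation}
Consider the set defined by
\[
\|Q\|_{H^1}\le C_0\nu_*,\qquad|\nu-\nu_*|\le\nu_*/2,\qquad|r|\le\nu_* .
\]
It is convex and compact in $L^2\times\R^2$, and the right-hand side of \eqref{fix} is continuous on it. By \eqref{Yb}, the first component has $H^1$ norm at most $C\nu\|p\|_{L^2}$. This is at most $C_0\nu_*$ if $C_0$ is chosen large and then $\nu_*$ small. Since $|\cos|$ has no first harmonics, $|g_1|\le C\nu\|Q\|_{L^2}\le C\nu_*^2$.

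Thus, for small $\nu_*$ and all $0\le\eta\le\nu_*^2$, the set is mapped into itself. Schauder's theorem gives a solution of \eqref{fix}. By decreasing $\nu_*$ we may assume that $|Q|\le\frac12$. We may also assume that, for fixed $\nu$ and $r$, the first map in \eqref{fix} is a contraction on $L^2$.

Define the real function
\begin{equation}\label{ysol}
y(\tau,x)=e^{-r\tau}\Big(\tfrac12Y_1(x)e^{i\tau}+\tfrac12Y_{-1}(x)e^{-i\tau}+\sum_{j\ne\pm1}g_jY_j(x)e^{ij\tau}\Big).
\end{equation}
Since $|p|$ is bounded in $H^1$,
\begin{equation}\label{gb}
\sum_j(1+j^2)|g_j|^2\le C .
\end{equation}
By \eqref{Yb}, the functions $y_{x\tau}$ and $y_{\tau\tau}$ are bounded in $L^2((0,2\pi)\times(0,L))$, uniformly in $\eta$. Moreover, $y(\tau,0)=e^{-r\tau}p(\tau)$. By \eqref{first} and \eqref{fix}, at $x=0$ we have
\[
hy-\sigma=e^{-r\tau}\sum_jg_je^{ij\tau}=\nu|y| .
\]
So $y$ solves \eqref{rod}.

To estimate $r$, consider the energy
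\[
\mathfrak e(\tau)=\tfrac12\int_0^L(y_\tau^2+y_x^2)\dd x+\kappa\,y(\tau,0)^2+\nu\,|y(\tau,0)^-|^2 .
\]
It satisfies $\mathfrak e'=-\eta\int_0^Ly_{x\tau}^2\dd x$ and $\mathfrak e(2\pi)=e^{-4\pi r}\mathfrak e(0)$. Also $\mathfrak e(0)\ge\kappa p(0)^2\ge\kappa/4$. Hence $0\le1-e^{-4\pi r}\le C\eta$, and so
\begin{equation}\label{rate}
0\le r\le C\eta .
\end{equation}

\step{Step 4: the limit.}
Apply Step 3 with $\eta_k=\delta_k/\eps_k\to0$, and denote the results by $Q_k,p_k,\nu_k,r_k,y_k$. We have $|y_k(\tau,0)|\le\frac32$ for $\tau\ge0$. Choose $A>0$ with $\frac92\kappa A^2\le a_0+a_1$. Then $z_k\equiv1$ is semistable at all times, because it has zero relative perimeter. Testing \eqref{mom3} with $\dot U_k$ shows that \eqref{ans} is a Balanced SE solution.

By \eqref{rate}, $r_k/\eps_k\le C\delta_k/\eps_k^2$ is bounded. Along a subsequence,
\[
r_k/\eps_k\to r_*\in[0,\infty),\qquad\nu_k\to\nu\in[\nu_*/2,3\nu_*/2],\qquad Q_k\to Q\ \text{ uniformly}.
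\]
The limit $Q$ solves the first equation in \eqref{fix} with $r=\eta=0$. For these values, $Y_j=Y_{-j}$ is real. So the contraction in that equation commutes with the reflection $\tau\mapsto-\tau$, and its unique fixed point $Q$ is even. Hence the limiting function \eqref{ysol} is even in $\tau$.

By \eqref{Yb}, the terms with $j\ne\pm1$ of the series for $y_k(0,\cdot)$ in $H^1(0,L)$, and for $\partial_\tau y_k(0,\cdot)$ in $L^2(0,L)$, have norm at most $C|g_j|$. By \eqref{gb}, the tails of these series are small uniformly in $k$. Therefore $y_k(0,\cdot)$ converges in $H^1(0,L)$. By evenness of the limit, $\partial_\tau y_k(0,\cdot)\to0$ in $L^2(0,L)$. Since $\fm_k(v_k^0)=2A^2\|\partial_\tau y_k(0,\cdot)\|_{L^2}^2$, Hypothesis \ref{HC} holds with $v^0=0$.

Finally, $\J{U_k(t)}\cdot n=2Ae^{-r_kt/\eps_k}p_k(t/\eps_k)$. Let $p=\cos+Q$, and let a bar denote the mean over one period. Periodic averaging and \eqref{Ldef} give
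\[
\J{U(t)}\cdot n=2Ae^{-r_*t}\,\overline p,\qquad\la\Lambda(t),\Phi\ra=-2A\nu e^{-r_*t}\,\overline{p^-}\int_{\GC}\J\Phi\cdot n .
\]
The zeroth Fourier coefficient of \eqref{fix} yields
\[
\overline p=\frac{\nu L}{1+hL}\,\overline{|p|}>0 .
\]
On the other hand, $\overline{p^-}>0$, because $p$ is continuous and $p(\pi)\le-\frac12$. Thus the limiting interface is open, so that $H_\nu'(U(t))=0$, while $\Lambda(t)\ne0$. \qed

\end{document}
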